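\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\R}{\mathbf R}
\newcommand*{\TB}{\overline{tb}}

\begin{document}

\title{A short construction of maximal fronts for $+$adequate links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K\'alm\'an proved that every $+$adequate link has a front with an ungraded ruling, and thereby found its maximal Thurston--Bennequin number. We give a short, self-contained proof. After the state circles are glued along short arcs, the diagram can be redrawn one arc at a time by a single rule. No Mondrian diagrams are needed, and nested state circles require no special treatment.
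\end{abstract}

The Thurston--Bennequin number $tb$ of an oriented front\footnote{Our conventions are the usual ones; see \cite{etn}. The contact structure on $\R^3$ is $\ker(dz-y\,dx)$, fronts are drawn in the $xz$--plane, and at each crossing the strand of smaller slope is on top.} is its writhe minus the number of its right cusps. Among the fronts of a given link $A$ this number attains a maximum, $\TB(A)$. Computing it takes two things: an upper bound and a front that meets it.

One such bound is the Kauffman bound $\TB(A)\le-\deg_aF_A-1$, where $F_A(a,z)$ is the Kauffman polynomial \cite{rud}. Rutherford \cite{ruth} showed that a front meets it exactly when the front has an ungraded ruling. The remaining task is to draw such fronts.

Tanaka \cite{tanaka} drew maximal fronts for positive links and Ng \cite{ng} for alternating links. K\'alm\'an \cite{kal} covered all $+$adequate links, a class that contains both. Ng's method is to represent a plane graph by horizontal and vertical segments, in a so-called Mondrian diagram. This takes four steps, which deal with cycles, cycles with chords, trees of these, and interior vertices. K\'alm\'an reworks the first three steps so that two prescribed vertices come out at the top and the bottom. He then iterates over the levels of nesting of the state circles, matching the inner and outer crossings along each circle. Mondrian diagrams are also the tool in later work on almost alternating links \cite{dl}.

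In this note we replace that construction by one induction. It rests on the fact that a chord running from left to right cuts an eye-shaped region into two eye-shaped regions. Its closest ancestor is the last of Ng's steps \cite[proof of Proposition 11]{ng}, where vertices are inserted one by one into regions with connected vertical slices. Building a graph by adding `ears' goes back to Whitney \cite{whit}, and plane graphs whose faces are bounded by two monotone paths are standard in graph drawing \cite{rt,tt}. What we add is a gluing of the state circles, after which each of them, nested or not, bounds a face at the moment it is completed. The proof uses no result of these papers.

\begin{definition}
An \emph{eye} is a front made of two arcs that run from a left cusp to a right cusp and have no other cusps or common points. A set of crossings of a front, called \emph{switches}, is an \emph{ungraded ruling} if replacing each switch by two horizontal strands gives a union of eyes such that, at every switch,
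\begin{itemize}
\item the two strands belong to different eyes, and
\item these two eyes cut out disjoint or nested intervals on the vertical line through the switch (\emph{normality}).
\end{itemize}
\end{definition}

The next notion is due to Lickorish and Thistlethwaite \cite{lt}.

\begin{definition}
Look at each crossing of a link diagram $D$ so that its overstrand runs from upper left to lower right. Replace it by two horizontal arcs, and mark its place by a short arc joining them, called a \emph{tie} (Figure \ref{fig:local}). Apart from the ties, the result is a collection $s_+(D)$ of disjoint simple closed curves, the \emph{state circles}. The diagram is \emph{$+$adequate} if every tie joins two different circles. A link is $+$adequate if one of its diagrams is.
\end{definition}

Only one of the two crossings that could be put in place of a tie splices back to the given arcs. Hence the circles and ties together determine $D$ up to isotopy of the plane.

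\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.85]
\draw (0,-.7)--(2,.7);
\draw[white,line width=7pt] (0,.7)--(2,-.7);
\draw (0,.7)--(2,-.7);
\draw[->] (2.6,0)--(3.4,0);
\begin{scope}[xshift=4cm]
\draw (0,.5)--(2.4,.5) (0,-.5)--(2.4,-.5);
\draw[dashed] (1.2,.5)--(1.2,-.5);
\end{scope}
\draw[->] (7,0)--(7.8,0);
\begin{scope}[xshift=8.4cm]
\draw (0,.5)--(.6,.5)--(.9,-.5)--(1.5,-.5)--(1.8,.5)--(2.4,.5) node[right]{$C_j$};
\draw (0,-.5)--(2.4,-.5) node[right]{$C_i$};
\draw[line width=3pt] (.9,-.5)--(1.5,-.5);
\end{scope}
\end{tikzpicture}
\caption{A crossing, its tie, and the seam that replaces the tie in the proof.}
\label{fig:local}
\end{figure}

\begin{remark}
In a front, the splicing that defines $s_+$ is the horizontal one. So a front whose crossings all together form a ruling is $+$adequate, as noted in \cite{kal}. The second assertion below is the converse.
\end{remark}

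\begin{theorem}[K\'alm\'an \cite{kal}]\label{thm:main}
Every $+$adequate link has a Legendrian representative with an ungraded ruling. More precisely, every $+$adequate diagram $D$ is isotopic in the plane to a front in which the set of all crossings is an ungraded ruling, with the state circles as eyes.
\end{theorem}

Curves and isotopies are piecewise linear until the end of the proof. An arc is \emph{monotone} if it is the graph of a function of $x$. A \emph{lens} is a closed disc bounded by two monotone arcs with the same two endpoints, its \emph{tips}. The \emph{faces} of a plane graph are the components of its complement. We use one elementary fact about lenses, Lemma \ref{lem:chord}, which is checked after the proof.

\begin{proof}
We shall isotope the circles and ties of $D$ so that every circle bounds a lens and every tie is vertical.

\emph{Gluing.} Enclose the picture in a large lens, and count its boundary $C_0$ as one more circle. As long as the union of the circles and ties is disconnected, some complementary region touches two of its components; join two circles in these components by an extra tie. Every tie still joins two different circles.

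By connectedness, we can number the circles $C_0,C_1,\dots,C_n$ so that each $C_j$ with $j\ge1$ is tied to an earlier one. The circles $C_0,\dots,C_{j-1}$ and the ties among them form a connected set that misses $C_j$. This set contains $C_0$, so it lies outside $C_j$. Thus
\begin{equation}\label{eq:out}
\text{no circle meets the open disc bounded by a later circle.}
\end{equation}

For each tie, joining $C_i$ to $C_j$ with $i<j$, push a thin finger of $C_j$ along the tie until it lies flat against $C_i$ in a short arc (Figure \ref{fig:local}). Call this common arc a \emph{seam}. The seams are pairwise disjoint, and different circles meet only in seams. No circle is glued to itself, so each remains a simple closed curve. Property \eqref{eq:out} persists, because the fingers sweep out disjoint strips whose interiors meet no circle. By sliding the seams on $C_0$ along it, we may assume that they avoid its tips and that their endpoints have distinct $x$--coordinates.

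\emph{Redrawing.} For $j\ge1$, the circle $C_j$ meets the earlier circles in one or more seams. Call the closed arcs of $C_j$ between these seams its \emph{ears}. An ear has two distinct endpoints, even if there is only one such seam. List the ears of $C_1$, then those of $C_2$, and so on, as $e_1,\dots,e_m$, and put
\[
G_k=C_0\cup e_1\cup\dots\cup e_k .
\]
The ear $e_k$ meets $G_{k-1}$ exactly in its two endpoints, which are endpoints of seams. For $k=1,\dots,m$ in turn, we isotope the plane, keeping $G_{k-1}$ fixed, so that $e_k$ becomes monotone and
\begin{itemize}
\item[(a)] every bounded face of $G_k$ is the interior of a lens;
\item[(b)] the endpoints of seams that lie on $G_k$ have distinct $x$--coordinates.
\end{itemize}
Both conditions hold for $G_0=C_0$. Suppose they hold for $G_{k-1}$. The interior of $e_k$ lies in a bounded face of $G_{k-1}$, so $e_k$ is a chord of a lens $L$. By (b), its endpoints have different $x$--coordinates. Lemma \ref{lem:chord} gives a monotone chord with the same endpoints that cuts $L$ into two lenses. By the Schoenflies theorem, two chords of a disc with the same endpoints differ by an isotopy of the disc that fixes its boundary. Use such an isotopy of $L$ to move $e_k$ to the monotone chord, carrying along everything else in $L$. This gives (a). Sliding the seam endpoints in the interior of $e_k$ slightly along $e_k$ gives (b).

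Now every $C_j$ bounds a lens. Indeed, the union $C_0\cup\dots\cup C_j$ is one of the graphs $G_k$. By \eqref{eq:out}, the open disc bounded by $C_j$ is a face of this graph, and (a) applies.

\emph{Ungluing.} Let $\sigma$ be a seam of $C_i$ and $C_j$, with $i<j$. It lies in the interior of an ear of $C_i$, or of one of the two monotone halves of $C_0$. So $C_i$ is monotone in a neighborhood of $\sigma$, and $C_j$ touches it from one side, say from above. Push $C_i$ slightly downward along $\sigma$ and a little beyond its ends, and join an interior point of $\sigma$ to its displaced copy by a vertical segment. Up to isotopy, this undoes the finger move and restores the tie. Points have moved only vertically, so $C_i$ still bounds a lens, and the tie does not end at a tip of either circle. Do this at every seam, then erase $C_0$ and the extra ties. The circles and ties of $D$ are now in the desired position.

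Turn the tips into cusps and round the other corners, so that the state circles become disjoint eyes. At each tie, let the two strands that it joins cross. The resulting front has the same circles and ties as $D$ up to isotopy, so it is isotopic to $D$. Splicing all its crossings horizontally returns the eyes, and the two eyes at each crossing are different. Being disjoint simple closed curves, they bound discs that are disjoint or nested, which gives normality.
\end{proof}

\begin{lemma}\label{lem:chord}
Let $p$ and $q$ be boundary points of a lens $L$ with $x(p)<x(q)$. Then some monotone arc from $p$ to $q$ lies in the interior of $L$, apart from its endpoints, and cuts $L$ into two lenses.
\end{lemma}

\begin{proof}
Let the lower and upper boundary arcs of $L$ be the graphs of $f$ and $g$. Go straight from $p$ to the point of the midline $z=(f+g)/2$ over $x(p)+\varepsilon$, follow the midline to $x(q)-\varepsilon$, and go straight to $q$. For small $\varepsilon>0$, both $f$ and $g$ are linear over the two short intervals, so this monotone arc $e$ meets $\partial L$ only at $p$ and $q$.

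Suppose that $p$ and $q$ lie on the same boundary arc, say the upper one (tips lie on both). One piece of $L$ is bounded by $e$ and the part of the upper arc between $p$ and $q$. The other is bounded by the lower arc and by the upper arc with that part replaced by $e$.

Otherwise, by symmetry, $p$ is on the upper arc and $q$ on the lower. One piece is bounded by the lower arc up to $q$, and by the upper arc up to $p$ followed by $e$. The other is bounded by the upper arc from $p$ on, and by $e$ followed by the lower arc from $q$ on. Each of these pieces is a lens.
\end{proof}

The consequences drawn in \cite{kal} follow as they do there. Below, $F_A$ is the Dubrovnik version of the Kauffman polynomial, normalized as in \cite{ruth}, and $HKh^{i,j}$ is Khovanov homology in quantum degree $i$ and homological degree $j$.

\begin{corollary}[\cite{kal}]\label{cor:tb}
If an oriented link $A$ has a $+$adequate diagram with writhe $w$ and $n$ state circles, then
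\[
\TB(A)=w-n=-\deg_aF_A-1=\min\Big\{\,k\ \Big|\ \bigoplus_{i-j=k}HKh^{i,j}(A)\ne0\,\Big\}.
\]
Moreover, the terms of $F_A$ of highest degree in $a$ have non-negative coefficients.
\end{corollary}

\begin{proof}
The front of Theorem \ref{thm:main} has $n$ right cusps, so $tb=w-n$. By \cite[Theorem 3.1]{ruth}, for a front of $A$ with $n$ right cusps, the coefficient of $a^{-tb-1}$ in $F_A$ is $\sum_\rho z^{|\rho|-n+1}$. Here $\rho$ runs over the ungraded rulings and $|\rho|$ is the number of switches. For our front the sum is not empty, so $tb\ge-\deg_aF_A-1$. The Kauffman bound now gives the first two equalities, and the same formula gives the signs.

By \cite[Proposition 8]{ng}, a front has $tb$ equal to the displayed minimum if splicing all its crossings horizontally leaves components with two cusps each, and the two strands at each crossing lie on different components. Our front has this property.
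\end{proof}

\begin{example}
The closure of the braid $\sigma_1^3$, a right-handed trefoil, has two nested state circles joined by three ties. One extra tie joins the outer circle $C_1$ to $C_0$. Then $C_1$ has one ear, and the inner circle $C_2$ has three. Figure \ref{fig:trefoil} shows the picture after redrawing, after ungluing, and as a front. The tips of $C_2$ appear at endpoints of seams without having to be chosen. Corollary \ref{cor:tb} gives $\TB=3-2=1$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=.64]
\draw (0,0)--(1,1.2)--(5,1.2)--(6,0)--(5,-1.2)--(1,-1.2)--cycle;
\draw (2.1,1.2)--(3,.6)--(3.9,1.2);
\draw (1.3,1.2)--(2.6,-1.2);
\draw (3.4,-1.2)--(4.7,1.2);
\draw[line width=3pt] (1.3,1.2)--(2.1,1.2) (3.9,1.2)--(4.7,1.2) (2.6,-1.2)--(3.4,-1.2);
\begin{scope}[xshift=7cm]
\draw (0,0)--(1,1.7)--(5,1.7)--(6,0)--(5,-1.7)--(1,-1.7)--cycle;
\draw (1.3,1.2)--(2.1,1.2)--(3,.6)--(3.9,1.2)--(4.7,1.2)--(3.4,-1.2)--(2.6,-1.2)--cycle;
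\draw[densely dotted] (1.7,1.2)--(1.7,1.7) (4.3,1.2)--(4.3,1.7) (3,-1.2)--(3,-1.7);
\end{scope}
\begin{scope}[xshift=14cm]
\draw (0,0) to[out=0,in=180] (1.4,1.7) to[out=0,in=180] (2.1,1.2)
  to[out=0,in=180] (3,.7) to[out=0,in=180] (3.9,1.2)
  to[out=0,in=180] (4.6,1.7) to[out=0,in=180] (6,0);
\draw (1,.8) to[out=0,in=180] (1.4,1.2) to[out=0,in=180] (2.1,1.7)
  --(3.9,1.7) to[out=0,in=180] (4.6,1.2) to[out=0,in=180] (5,.8);
\draw (0,0) to[out=0,in=180] (1.4,-1.7)--(2.65,-1.7)
  to[out=0,in=180] (3.35,-1.2) to[out=0,in=180] (5,.8);
\draw (1,.8) to[out=0,in=180] (2.65,-1.2) to[out=0,in=180] (3.35,-1.7)
  --(4.6,-1.7) to[out=0,in=180] (6,0);
\end{scope}
\end{tikzpicture}
\caption{The construction for the trefoil. Seams are bold, ties are dotted, and $C_0$ is omitted.}
\label{fig:trefoil}
\end{figure}

\end{document}
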